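\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Span}{\operatorname{Span}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newenvironment{preuve}{\medbreak\noindent{\bf Proof~---}}{\hfill$\square$\medbreak}

\begin{document}

\begin{center}
\LARGE Ewald's conjecture implies the even case of Oda's conjecture
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\section{Introduction}

Two classical problems on toric manifolds ask for lattice points in polytopes of the following kinds. Throughout, $M$ is a lattice and $N$ is its dual.

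\begin{defi}
A lattice polytope $P\subset M_\RR$ is \emph{smooth} if, at each vertex, the primitive normals of the facets through that vertex form a basis of $N$. It is \emph{monotone} if moreover the origin is an interior point at lattice distance $1$ from every facet. It is \emph{normal} if, for all $k\geq1$, each lattice point of $kP$ is a sum of $k$ lattice points of $P$.
\end{defi}

We write $\E(P)=P\cap(-P)\cap M$ for the set of symmetric lattice points of $P$.

\begin{conj*}[T. Oda, \cite{Oda}]
Every smooth polytope is normal.
\end{conj*}

\begin{conj*}[G. Ewald, \cite{Ew88}]
If $P$ is monotone, then $\E(P)$ contains a basis of $M$.
\end{conj*}

B. Nill has proposed to extend the second conjecture to all smooth polytopes with the origin in their interior (see \cite{CPS}). The known cases include the following.
\begin{itemize}
\item Oda's conjecture holds in dimension at most $3$; see Curtis and Liu \cite{CL} for a short proof. Centrally symmetric $3$-polytopes had been treated in \cite{Beck}.
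\item It holds for smooth polytopes with the combinatorial type of a product of simplices, by Curtis, Le and Lowen \cite{CLL}.
\item Ewald's conjecture was checked up to dimension $7$ by \O bro \cite{Obro}. Crespo, Pelayo and Santos \cite{CPS} proved it for deeply monotone polytopes.
\end{itemize}

\emph{This article settles neither conjecture, and it proves no new case of either.} Its results are reductions, which show how the two problems are related.

The first one says that Ewald's conjecture, although it only concerns Fano varieties, has consequences for every smooth projective toric variety.

\begin{theorem*}[\ref{even} and \ref{square}]
Assume Ewald's conjecture. Then $\E(P)$ generates $M$ for every smooth polytope $P$ with the origin in its interior, and every such polytope is neat in the sense of \cite{CPS}. Moreover, if $P$ and $P'$ are smooth polytopes with the same normal fan, then
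$$2m\in(2P\cap M)+(2P'\cap M)\qquad\text{for all } m\in(P+P')\cap M .$$
\end{theorem*}

The second one turns the whole of Oda's conjecture into a statement about symmetric points of monotone polytopes.

\begin{theorem*}[\ref{odd}]
Oda's conjecture is equivalent to the following assertion. If the primitive facet normals of a monotone polytope all take odd values at some lattice point, then they all take the values $\pm1$ at some lattice point.
\end{theorem*}

The last one shows that central symmetry, in arbitrary dimension, does not make Oda's conjecture easier.

\begin{theorem*}[\ref{sym}]
Every smooth polytope is isomorphic to a facet of a centrally symmetric smooth polytope.
\end{theorem*}

\subsubsection*{Earlier work and methods.}

The closest work is \cite{CPS}. Neat polytopes are introduced there in order to pass Ewald's condition to fibre bundles, and neatness is related to Oda's question. The use of bundles in Section~\ref{sec:even} is taken from that paper. What we add is the passage from monotone polytopes to arbitrary smooth ones.

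This passage uses iterated wedges, a classical construction (see \cite{Ew86,CP} for toric manifolds). Haase and Melnikov \cite{HM} used wedges to realize lattice polytopes as faces of reflexive ones, and we use them in the same way, to bring facets closer to a given point. The Cayley trick of Section~\ref{sec:odd} is standard.

\medskip
Section~2 fixes notation and Section~3 deals with wedges. The three theorems above are proved in Sections~\ref{sec:even}, \ref{sec:odd} and~\ref{sec:sym}.

\section{Preliminaries}

\subsection{Slacks and faces}

A full-dimensional lattice polytope has a unique irredundant presentation
$$P=\{w\in M_\RR\mid s_i(w)\geq0,\ i=1,\dots,k\},\qquad s_i(w)=\langle u_i,w\rangle+a_i,$$
with $u_i\in N$ primitive and $a_i\in\ZZ$. We call the $s_i$ the \emph{slacks} of $P$. The polytope is smooth exactly when the slacks vanishing at any given vertex form a system of affine coordinates on the lattice $M$. A smooth polytope is monotone exactly when all the $a_i$ equal $1$.

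A face is always taken in its affine span, with the induced lattice. Faces of smooth polytopes are smooth, and faces of normal polytopes are normal.

\subsection{Moving the facets}

Let $P$ be smooth, with normal fan $\Sigma$. For $c\in\RR^k$ put
$$P_c=\{w\in M_\RR\mid s_i(w)+c_i\geq0\ \text{for all } i\}.$$
For a maximal cone $\sigma\in\Sigma$, let $v_\sigma(c)$ be the solution of the equations $s_i+c_i=0$, $u_i\in\sigma$. It is an affine function of $c$, and it lies in $M$ when $c\in\ZZ^k$.

We say that $c$ is \emph{admissible} if $P_c$ has normal fan $\Sigma$. By the criterion for strict convexity of support functions \cite[\S6.1]{CLS}, this is equivalent to
\begin{equation}\label{adm}
s_i(v_\sigma(c))+c_i>0\qquad\text{for all maximal $\sigma$ and all } u_i\notin\sigma .
\end{equation}
In that case the $v_\sigma(c)$ are the vertices of $P_c$.

\begin{defi}[\cite{CPS}]
A smooth polytope $P$ with the origin in its interior is \emph{neat} if $P_c\cap(-P_{-c})$ contains a lattice point whenever $c\in\ZZ^k$ and both $c$ and $-c$ are admissible.
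\end{defi}

\subsection{Bundles over a segment}

\begin{lem}\label{bundle}
Let $P$ be smooth, let $c\in\ZZ^k$, and let $e_0<e_1$ be integers such that $e_0c$ and $e_1c$ are admissible. Then
$$Q=\{(w,e)\in M_\RR\times\RR\mid e_0\leq e\leq e_1,\ w\in P_{ec}\}$$
is a smooth polytope for the lattice $M\times\ZZ$.
\end{lem}

\begin{preuve}
The conditions \eqref{adm} are affine in $c$, so $ec$ is admissible for every real $e\in[e_0,e_1]$. The slice of $Q$ at height $e$ therefore has vertices $v_\sigma(ec)$. These depend affinely on $e$, so the vertices of $Q$ are the lattice points $(v_\sigma(e_jc),e_j)$ with $j\in\{0,1\}$.

At such a vertex the tight inequalities have normals $(u_i,c_i)$ for $u_i\in\sigma$, together with one of $\pm(0,1)$. These vectors form a basis of $N\times\ZZ$.
\end{preuve}

\section{First results: wedges}

Let $P$ be a smooth polytope with slacks $s_1,\dots,s_k$, and let $d=(d_1,\dots,d_k)$ be a tuple of positive integers. On the lattice
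$$\widetilde M=M\times\ZZ^{(d_1-1)+\dots+(d_k-1)}$$
we use coordinates $w\in M$ and $z_{ij}$ for $1\leq i\leq k$ and $2\leq j\leq d_i$. We also put
$$z_{i1}=s_i(w)-\sum_{j\geq2}z_{ij}.$$

\begin{defi}
The \emph{wedge} $W(P,d)\subset\widetilde M_\RR$ is defined by the inequalities $z_{ij}\geq0$ for all $i$ and all $1\leq j\leq d_i$.
\end{defi}

Since $\sum_jz_{ij}=s_i(w)$, the wedge is bounded, and the projection $\pi:\widetilde M\to M$ maps it onto $P$.

\begin{lem}\label{wedge}
The wedge $W(P,d)$ is a smooth polytope whose slacks are the functions $z_{ij}$.
\end{lem}

\begin{preuve}
Let $\iota$ be a function with $1\leq\iota(i)\leq d_i$ for each $i$. Let $F_\iota$ be the face on which $z_{ij}=0$ for all $i$ and all $j\neq\iota(i)$. These $z_{ij}$, together with $w$, form affine coordinates on $\widetilde M$. On $F_\iota$ we have $z_{i\iota(i)}=s_i(w)$. Hence $\pi$ is an isomorphism of lattice polytopes from $F_\iota$ to $P$.

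At a vertex of $W(P,d)$, at most one $z_{ij}$ is positive for each $i$. Indeed, two positive ones could be changed by opposite small amounts in either direction. Every vertex therefore lies on some $F_\iota$, over a vertex $v$ of $P$.

The functions vanishing at this vertex are the $z_{ij}$ with $j\neq\iota(i)$ and the $z_{i\iota(i)}$ with $s_i(v)=0$. Modulo the former, the latter are the slacks of $P$ vanishing at $v$. As $P$ is smooth, these functions together form affine coordinates on $\widetilde M$.

Finally, each $z_{ij}$ vanishes at a vertex lying over the facet $s_i=0$. It thus belongs to one of these coordinate systems, so it is a slack.
\end{preuve}

\begin{cor}\label{center}
Let $y$ be an interior point of a smooth polytope $P$, and let $r\geq1$ be an integer with $ry\in M$. Put $d_i=r\,s_i(y)$. Let $\tilde y$ be the point of $W=W(P,d)$ over $y$ at which all the $z_{ij}$ equal $1/r$. Then $r\tilde y\in\widetilde M$, and the polytope $r(W-\tilde y)$ is monotone.
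\end{cor}

\begin{preuve}
The $d_i$ are positive integers. The point $\tilde y$ exists because $d_i/r=s_i(y)$, and $r\tilde y$ has integral coordinates. So $rW-r\tilde y$ is a smooth lattice polytope by Lemma~\ref{wedge}. Each of its slacks takes the value $r\cdot\frac1r=1$ at the origin.
\end{preuve}

The next two sections use the cases $r=1$ and $r=2$.

\section{The even case}\label{sec:even}

\begin{theo}\label{even}
Consider the following assertions, each made in all dimensions.
\begin{enumerate}
\item[(E1)] For every monotone polytope $P$, the set $\E(P)$ contains a basis of $M$.
\item[(E2)] For every monotone polytope $P$, the set $\E(P)$ generates $M$.
\item[(E3)] For every smooth polytope $P$ with the origin in its interior, $\E(P)$ generates $M$.
\item[(E4)] For every smooth polytope $P$, every $y\in P\cap M$, and every $c\in\ZZ^k$ such that $c$ and $-c$ are admissible,
$$2y\in(P_c\cap M)+(P_{-c}\cap M).$$
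\end{enumerate}
Then $\mathrm{(E1)}\Rightarrow\mathrm{(E2)}\Leftrightarrow\mathrm{(E3)}\Rightarrow\mathrm{(E4)}$.
\end{theo}

\begin{preuve}
Both (E1) and (E3) clearly imply (E2).

\smallskip
$\mathrm{(E2)}\Rightarrow\mathrm{(E3)}$. Apply Corollary~\ref{center} with $y=0$ and $r=1$. The polytope $\Pi=W-\tilde y$ is monotone. Since $\pi(\tilde y)=0$, we have $\pi(\Pi)=P$, and hence $\pi(\E(\Pi))\subseteq\E(P)$. By (E2), the set $\E(\Pi)$ generates $\widetilde M$. Its image therefore generates $\pi(\widetilde M)=M$.

\smallskip
$\mathrm{(E3)}\Rightarrow\mathrm{(E4)}$. Let $Q$ be the smooth polytope of Lemma~\ref{bundle} for $e_0=-1$ and $e_1=1$. Let $G$ be the face of $Q$ containing $(y,0)$ in its relative interior. The vertices of $G$ have height $\pm1$, so the height is not constant on $G$.

Apply (E3) to the smooth polytope $G-(y,0)$. Its symmetric lattice points generate the lattice of its span, so one of them, say $(w,e)$, has $e\neq0$. Necessarily $e=\pm1$, and we may take $e=1$. Then $(y+w,1)$ and $(y-w,-1)$ lie in $Q$. This means that $y+w\in P_c$ and $y-w\in P_{-c}$.
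\end{preuve}

\begin{cor}\label{square}
Assume Ewald's conjecture.
\begin{enumerate}
\item Every smooth polytope with the origin in its interior is neat.
\item Let $P$ and $P'$ be smooth polytopes with the same normal fan, and let $m\in(P+P')\cap M$. Then $2m\in(2P\cap M)+(2P'\cap M)$.
\end{enumerate}
\end{cor}

\begin{preuve}
The first statement is (E4) with $y=0$.

For the second, let $a_i$ and $a_i'$ be the constant terms of the slacks of $P$ and $P'$. The polytope $R=P+P'$ has the same normal fan, with constant terms $a_i+a_i'$. For $c_i=a_i-a_i'$ we get $R_c=2P$ and $R_{-c}=2P'$. Now apply (E4) to $R$ with $y=m$.
\end{preuve}

In geometric terms, let $A$ and $B$ be ample divisors on a smooth projective toric variety $X$. Under Ewald's conjecture, the square of every monomial section of $A+B$ lies in the image of
$$H^0(X,2A)\otimes H^0(X,2B)\longrightarrow H^0(X,2A+2B).$$

Assertion (E3) is weaker than Nill's conjecture, since a generating set of a lattice need not contain a basis. We do not know whether (E1) implies Nill's conjecture, or whether (E4) implies Oda's.

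\section{Oda's conjecture as a parity statement}\label{sec:odd}

\begin{theo}\label{odd}
The following assertions, each made in all dimensions, are equivalent.
\begin{enumerate}
\item[(O1)] Every smooth polytope is normal.
\item[(O2)] Let $\Pi$ be a monotone polytope with primitive facet normals $u_1,\dots,u_k$. If some $w\in M$ has $\langle u_i,w\rangle$ odd for all $i$, then some $x\in M$ has $\langle u_i,x\rangle=\pm1$ for all $i$.
\item[(O3)] If $P$ and $P'$ are smooth polytopes with the same normal fan, then
$$(P+P')\cap M=(P\cap M)+(P'\cap M).$$
\end{enumerate}
\end{theo}

\begin{preuve}
$\mathrm{(O1)}\Rightarrow\mathrm{(O2)}$. The polytope $R=\frac12(\Pi+w)$ is defined by the inequalities $t_i\geq0$, where
$$t_i(p)=\langle u_i,p\rangle+\tfrac12\bigl(1-\langle u_i,w\rangle\bigr).$$
The constant terms are integers and the normal fan is that of $\Pi$. So $R$ is a smooth lattice polytope. As $w\in2R$, we can write $w=p+p'$ with $p,p'\in R\cap M$. The non-negative integers $t_i(p)$ and $t_i(p')$ have sum $1$. Hence $x=p-p'$ satisfies
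$$\langle u_i,x\rangle=t_i(p)-t_i(p')=\pm1 .$$

$\mathrm{(O2)}\Rightarrow\mathrm{(O3)}$. Write $P'=P_c$ with $c\in\ZZ^k$. Let $Q$ be the polytope of Lemma~\ref{bundle} for $e_0=0$ and $e_1=1$. Given $m\in(P+P')\cap M$, the point $y=\frac12(m,1)$ lies in $Q$. It is enough to show that $y$ is the midpoint of two lattice points of $Q$, because their heights are then $0$ and $1$.

Let $G$ be the face of $Q$ containing $y$ in its relative interior. We place the origin at a vertex of $G$, so that $2y$ belongs to the lattice of $G$. Corollary~\ref{center}, applied to $G$ with $r=2$, gives a wedge $W$ and a point $\tilde y$ over $y$ such that $\Pi=2(W-\tilde y)$ is monotone.

Choose any $p_0\in\widetilde M$ and put $w=2(p_0-\tilde y)\in\widetilde M$. The facet normal associated with $z_{ij}$ takes the odd value $2z_{ij}(p_0)-1$ at $w$. By (O2), there is $x\in\widetilde M$ at which every facet normal takes the value $\pm1$.

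All the facet normals are then even at $x-w$. They include a basis of the dual lattice, so $x-w\in2\widetilde M$. It follows that
$$\tilde y+\tfrac12x=p_0+\tfrac12(x-w)$$
is a lattice point, and so is $\tilde y-\frac12x$. At both points every $z_{ij}$ equals $0$ or $1$, so both lie in $W$. Their projections are lattice points of $G$ with midpoint $y$.

\smallskip
$\mathrm{(O3)}\Rightarrow\mathrm{(O1)}$. Apply (O3) with $P'=(k-1)P$ and use induction on $k\geq2$.
\end{preuve}

Assertion (O2) says that one particular class of $M/2M$, when it exists, meets $\E(\Pi)$. One cannot ask this of every class.

\begin{ex}
Let $\Pi\subset\RR^3$ be defined by
$$x_1\geq-1,\qquad x_2\geq-1,\qquad -1\leq x_3\leq1,\qquad -x_1-x_2+2x_3\geq-1 .$$
Its slices at heights $-1$ and $1$ are triangles with the same normal fan. So $\Pi$ is smooth by Lemma~\ref{bundle}, and it is monotone.

A symmetric point congruent to $(0,0,1)$ modulo $2$ would have to be $\pm(0,0,1)$. The last facet normal takes the value $\pm2$ there. Hence this class does not meet $\E(\Pi)$.
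\end{ex}

\section{Relation to central symmetry}\label{sec:sym}

\begin{theo}\label{sym}
Every smooth polytope $P$ of dimension $n\geq1$ is isomorphic to a facet of a smooth polytope $S$ of dimension $n+1$ with $S=-S$.
\end{theo}

\begin{preuve}
Put $M'=M\times\ZZ$, and let $h$ be the last coordinate, seen as an element of the dual lattice. Let $C$ be the cone over $P\times\{1\}$. Its facet normals are the vectors $(u_i,a_i)$.

\smallskip
\emph{A symmetric polytope with two non-simple vertices at most.} Choose a lattice point $z$ in the interior of $C$ that avoids every proper subspace of the form $\Span(F)+\Span(F')$, where $F$ and $F'$ are faces of $C$. Put
$$R=(C-z)\cap(z-C).$$
This is a centrally symmetric rational polytope. After replacing $z$ by a multiple, it is a lattice polytope. Its tangent cone at the vertex $-z$ is $C$.

Let $w\in R$ with $w\neq\pm z$. Let $F$ and $F'$ be the smallest faces of $C$ containing $z+w$ and $z-w$. Both are non-zero. Since $P$ is simple, the normals of the facets of $C$ through $F$ are independent, and likewise for $F'$. As $2z\in F+F'$, the choice of $z$ gives $\Span(F)+\Span(F')=M'_\RR$. The two sets of normals are therefore jointly independent. So every cone of the normal fan $\Delta$ of $R$ is simplicial, except possibly $\pm C^\vee$.

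\smallskip
\emph{A symmetric resolution.} Let $\Delta_1$ be the star subdivision of $\Delta$ at $h$ and $-h$, which are interior to $C^\vee$ and $-C^\vee$. It is simplicial and symmetric. Each maximal cone containing $h$ is spanned by $h$ and by the $(u_i,a_i)$ attached to one vertex of $P$. These cones and their opposites are smooth.

We now use the usual resolution algorithm \cite[\S11.1]{CLS}. Each step is a star subdivision at a primitive lattice point $v$ in the half-open fundamental parallelepiped of a cone of maximal multiplicity. It replaces the cones containing $v$ by cones of smaller multiplicity, and it leaves smooth cones unchanged. No cone contains both $v$ and $-v$, so we can perform each step at $v$ and $-v$ simultaneously. We end with a smooth symmetric fan $\Delta_2$ and morphisms
$$X_{\Delta_2}\xrightarrow{\ f\ }X_{\Delta_1}\xrightarrow{\ g\ }X_\Delta .$$

The morphism $f$ is an isomorphism over a neighbourhood of the divisors $D_h$ and $D_{-h}$. At each step, the negative of the exceptional divisor is relatively ample. So there is an $f$-ample invariant divisor $G$ supported on the new rays. Adding to $G$ its image under $-1$, we may assume that $G$ is symmetric.

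\smallskip
\emph{The polarization.} Let $L$ be the pullback to $X_{\Delta_2}$ of the ample divisor defined by $R$. Put $H=G-D_h-D_{-h}$. An invariant curve with $L$-degree zero is of one of two kinds.
\begin{itemize}
\item It is contracted by $f$. Then it is disjoint from $D_{\pm h}$, and $G$ has positive degree on it.
\item It lies in $D_h$ or in $D_{-h}$. Then it is disjoint from the support of $G$. The restriction of $H$ to $D_{\pm h}$ is the ample class with polytope $\pm P$.
\end{itemize}
In both cases $H$ has positive degree on the curve. There are finitely many invariant curves and $L$ is nef. By the toric Kleiman criterion \cite[\S6.3]{CLS}, the divisor $\ell L+H$ is ample for large $\ell$.

Its polytope $S$ is smooth and satisfies $S=-S$. The vertices of its facet with normal $h$ are determined by the cones containing $h$. They are the vertices of
$$\{w\mid w+\ell z\in C,\ h(w+\ell z)=1\},$$
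which is a lattice translate of $P\times\{1\}$.
\end{preuve}

\begin{cor}
If every centrally symmetric smooth polytope of dimension $n+1$ is normal, then so is every smooth polytope of dimension $n$. The same implication holds for the existence of a unimodular triangulation.
\end{cor}

\begin{preuve}
Both properties pass to faces, so Theorem~\ref{sym} applies.
\end{preuve}

\end{document}
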